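\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\OC{{\overline{\mathbb C}}}
\newcommand\dist{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{doyle}{Doyle's Theorem}
\newtheorem*{definition}{Definition}

\title[Sharp thresholds in Nevanlinna's type question]
{Sharp thresholds in Nevanlinna's type question\\ and entire functions of every mean excess}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nevanlinna asked whether a simply connected surface branched over $q$ points is parabolic when the mean excess of its Speiser graph is zero, and hyperbolic when it is negative. Both implications fail, by examples of Teichm\"uller and of Benjamini, Merenkov and Schramm. We determine how much of each survives. The mean excess takes its values in $[2-q,0]$, and each of these values occurs for an entire function without critical points, including the value $2-q$ of the universal covering. The type is determined, however, when the average excess $e_r$ in the ball of radius $r$ tends to an endpoint fast enough. The surface is hyperbolic if $\sum\theta_q^{-r}(e_r+q-2)<\infty$, and parabolic if $e_r\ge-c_q/r^2$ for large $r$. The constants $\theta_q<1$ and $c_q$ are explicit, and both tests are sharp.
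\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

By uniformization, an open simply connected Riemann surface is conformally either the plane or the disc. It is called \emph{parabolic} in the first case and \emph{hyperbolic} in the second. The type problem asks how to tell the two apart when the surface is presented as a branched covering of the sphere. We consider the following classical family of coverings. Fix $q\ge3$ and distinct points $a_1,\dots,a_q\in\OC$.

\begin{definition}
The class $F_q$ consists of the pairs $(X,\psi)$, where $X$ is an open simply connected Riemann surface and $\psi:X\to\OC$ is a holomorphic map that is a covering over $\OC\setminus\{a_1,\dots,a_q\}$.
\end{definition}

Draw a Jordan curve through $a_1,\dots,a_q$ and choose a point on each side of it. Join these two points by $q$ arcs with disjoint interiors, one across each of the $q$ pieces of the curve. The preimage of this figure under $\psi$ is the \emph{Speiser graph} $\Gamma$. It is an infinite, connected, bipartite, $q$-regular graph, properly embedded in $X\approx\R^2$, and it may have multiple edges. Each face is labelled by one of the $a_i$. The faces around a vertex carry all $q$ labels in cyclic order, with an orientation that depends on the colour of the vertex. A face $f$ with $2k_f$ edges contains a point of local degree $k_f$. An unbounded face corresponds to a logarithmic branch point, and for it we put $k_f=\infty$. Conversely, any plane graph with the listed properties can be labelled in this way and comes from a surface in $F_q$; see \cite{Ne,BMS}.

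The \emph{excess} of a vertex $v$ is
\[
E(v)=2-\sum_{f\ni v}\Bigl(1-\frac1{k_f}\Bigr).
\]
It is at least $2-q$, and it equals $2-q$ everywhere for the universal covering of the punctured sphere. Fix a base vertex $v_0$. Let $B_r$ be the ball of radius $r$ about $v_0$ in $\Gamma$, let $|B_r|$ be its number of vertices, and set
\[
E(B_r)=\sum_{v\in B_r}E(v),\qquad e_r=\frac{E(B_r)}{|B_r|}.
\]
The limit $E_m$ of $e_r$, when it exists, is the \emph{mean excess}.

\medskip\noindent{\bf Nevanlinna's Problem \cite[p.~312]{Ne}.}
Is $X$ parabolic when $E_m=0$, and hyperbolic when $E_m<0$?
\medskip

Teichm\"uller \cite{Te} found a hyperbolic surface with $E_m=0$. Benjamini, Merenkov and Schramm \cite{BMS} found a parabolic surface in $F_4$ with $E_m<0$, whose graph has vertices of both positive and negative excess. Merenkov \cite{M1} gave parabolic examples in $F_3$ with $\limsup e_r<0$, among them one for which $\psi$ has no poles. In the other direction, Oh \cite{Oh1} proved hyperbolicity when the total excess is uniformly negative on all large connected subgraphs, and not only on balls.

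These results leave open whether a sufficiently negative mean excess forces hyperbolicity. We show that no value of it determines the type.

\begin{theorem}\label{T:range}
The mean excesses of the parabolic surfaces in $F_q$ form exactly the interval $[2-q,0]$, and so do those of the hyperbolic surfaces. For each $e\in[2-q,0]$ there is an entire function without critical points whose surface lies in $F_q$, has $E(v)\le0$ at every vertex, and has mean excess $e$ with respect to every base vertex.
\end{theorem}

What does carry information is the speed at which $e_r$ approaches an endpoint of the interval. Put
\[
\theta_q=\frac{q}{2(q-1)}\quad(q\text{ even}),\qquad
\theta_q=\frac14\biggl(1+\sqrt{\frac{q+7}{q-1}}\biggr)\quad(q\text{ odd}).
\]
Thus $\theta_3=(1+\sqrt5)/4$ and $\theta_4=2/3$. Call a positive sequence $(\omega_r)_{r\ge0}$ \emph{regular} if $\omega_r\to0$ and $\omega_{r+1}/\omega_r\to1$. Our main result is the sharp form of the second implication in Nevanlinna's problem.

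\begin{theorem}\label{T:main}
{\rm(a)} If $\sum_r\theta_q^{-r}(e_r+q-2)<\infty$, then $X$ is hyperbolic.

{\rm(b)} For every regular sequence with $\sum\omega_r=\infty$ there is a parabolic surface in $F_q$ such that $e_r+q-2\le\omega_r\theta_q^{\,r}$ for all $r$.
\end{theorem}

So the averages of a parabolic surface can tend exponentially fast to those of the universal covering. For functions of the kind appearing in Theorem~\ref{T:range} the threshold is different.

\begin{theorem}\label{T:entire}
{\rm(a)} Suppose that $\psi$ omits a value or has no critical points. If $\sum_r(e_r+q-2)<\infty$, then $X$ is hyperbolic.

{\rm(b)} For every regular sequence with $\sum\omega_r=\infty$ there is an entire function without critical points whose surface lies in $F_q$ and satisfies $e_r+q-2=O(\omega_r)$.
\end{theorem}

The first implication also has a sharp form. Put $c_3=4/3$, and $c_q=1$ for $q\ge4$.

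\begin{theorem}\label{T:zero}
{\rm(a)} If $e_r\ge-c_q/r^2$ for all large $r$, then $X$ is parabolic.

{\rm(b)} There is a hyperbolic surface in $F_q$ with $r^2e_r\to-c_q$.
\end{theorem}

From \cite{BMS} we take two ideas: postponing positive excess so that balls see it late, and proving parabolicity with nested barriers of bounded size. Parabolic surfaces have also been built from subtrees of the $3$-regular tree by Merenkov \cite{M2}, to obtain entire functions of rapid growth, and by Eremenko \cite{Er}, who uses reflection symmetry. Theorem~\ref{T:zero}(a) is akin to the criteria of Repp \cite{Re} and Oh \cite{Oh2} for triangulations in terms of the degree excess of balls. Here we must also deal with faces of unbounded size.

Section~\ref{S:hyp} proves the two hyperbolicity tests. Section~\ref{S:counter} contains the example for Theorem~\ref{T:main}(b), and Section~\ref{S:tree} constructs the entire functions. In Section~\ref{S:zero} we prove Theorem~\ref{T:zero} and complete the proof of Theorem~\ref{T:range}.

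\section{A criterion for hyperbolicity}\label{S:hyp}

We decide the type with the criterion of Doyle \cite{Do}, in the form given in \cite[Theorem~B]{M2}. To each face $f$ of $\Gamma$ that is not a digon, attach the lattice $\partial f\times\{0,1,2,\dots\}$ along $\partial f\times\{0\}$. This lattice is a half-cylinder or a half-plane. Call the resulting graph $\widehat\Gamma$; its degrees are at most $2q$.

\begin{doyle}
$X$ is parabolic if and only if $\widehat\Gamma$ is recurrent.
\end{doyle}

In particular, $X$ is hyperbolic if $\Gamma$ is transient. We use the standard tests from \cite[Chapter~2]{LP}. A graph is transient if it carries a unit flow of finite energy to infinity, or unit flows of bounded energy from $v_0$ to all large spheres. It is recurrent if there are finitely supported functions, equal to $1$ at $v_0$, of arbitrarily small energy. On $\widehat\Gamma$ we may allow such a function to be eventually a nonzero constant on finitely many half-cylinders, since it can be cut off there at arbitrarily small cost.

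Throughout, $c$ and $C$ are positive constants that may change from line to line. The \emph{level} $|v|$ of a vertex is its distance from $v_0$. As $\Gamma$ is bipartite, each edge joins two consecutive levels. We write
\[
b=q-1,\qquad D(v)=E(v)+q-2=\sum_{f\ni v}\frac1{k_f},\qquad d_r=e_r+q-2=\frac{D(B_r)}{|B_r|},
\]
and $\lambda=b\theta_q$. Then $\lambda=q/2$ for even $q$, and $\lambda^2=b(\lambda+1)/2$ for odd $q$. In both cases $\sqrt b<\lambda<b$.

Think of $r$ as time, and call the edges from level $r$ to level $r+1$ the \emph{stubs} of $B_r$. A component of $\R^2\setminus B_r$ that contains a stub is a \emph{hole}. Any other component is a bounded face of $\Gamma$, and we say that this face is \emph{closed} at time $r$. Exactly one hole, the \emph{outer} hole, is unbounded.

The number of stubs in a hole is a multiple of $q$. For a bounded hole, count the edges at the vertices of each colour inside it: the stubs all end at the same colour, so their number is the difference of two multiples of $q$. The same count for $B_r$ shows that the total number of stubs is a multiple of $q$, and this settles the outer hole. A hole with $qk$ stubs has \emph{size} $k$.

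Let $H_r$ be the number of holes, $K_r$ their total size, and $\Phi_r$ the number of closed faces. Note that $H_r\le K_r$, and that there are at least $K_r$ vertices on each of the levels $r$ and $r+1$. Euler's formula gives
\begin{equation}\label{E:euler}
(q-2)|B_r|=qK_r+2H_r+2\Phi_r-4 .
\end{equation}
Each closed face contributes $2$ to $D(B_r)$, so $2\Phi_r\le d_r|B_r|$. Substituting this in \eqref{E:euler}, we get $(q-2-d_r)|B_r|\le(q+2)K_r$. Hence
\begin{equation}\label{E:faces}
\Phi_r\le(q+2)\,d_rK_r\qquad\text{whenever }d_r\le1/2 .
\end{equation}

The number $\lambda$ is the slowest rate at which a hole can grow without closing faces. To express this, give a hole of size $k$ the \emph{weight} $k+\alpha$, where $\alpha=1$ for even $q$ and $\alpha=1/\lambda$ for odd $q$.

\begin{lemma}\label{L:weight}
Suppose that a hole of $B_r$ of size $k$ is divided by $B_{r+1}$ into $\phi$ closed faces and $j$ holes of total size $k'$. Then
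\begin{equation}\label{E:step}
k'+j+\phi=bk+1
\end{equation}
and $k'+\alpha j+\phi\ge\lambda(k+\alpha)$.
\end{lemma}

\begin{proof}
Let the hole contain $m$ vertices of level $r+1$. Counting their edges gives $k'=m-k$, and Euler's formula gives $j+\phi=qk-m+1$. This proves \eqref{E:step}.

For even $q$ the inequality reads $bk+1\ge q(k+1)/2$, which is $(q/2-1)(k-1)\ge0$. For odd $q$ we have $2j\le k'+j\le bk+1$, and $b$ is even, so $j\le bk/2$. Therefore
\[
k'+\alpha j+\phi=bk+1-(1-\alpha)j\ge\tfrac b2(1+\alpha)k+1=\lambda(k+\alpha).\qedhere
\]
\end{proof}

\begin{lemma}\label{L:flow}
If $K_r\ge cb^r$ for all large $r$, then $X$ is hyperbolic.
\end{lemma}

\begin{proof}
Send a unit flow from $v_0$ to level $r$ in equal parts, along one geodesic for each vertex of that level. An edge from level $i-1$ to level $i$ lies on at most $b^{r-i}$ of these geodesics, so it carries at most $b^{-i}/c$. Together these edges carry $1$. The energy is thus at most $\sum_ib^{-i}/c$, and $\Gamma$ is transient.
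\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(a)]
Since $|B_r|\le Cb^r$, the hypothesis implies $\sum\Phi_r\lambda^{-r}<\infty$. It also implies $\sum d_r<\infty$. Let $W_r$ be the total weight of the holes of $B_r$. By Lemma~\ref{L:weight} and \eqref{E:faces}, for large $r$,
\[
\lambda W_r\le W_{r+1}+\Phi_{r+1}\le(1+Cd_{r+1})W_{r+1}.
\]
Hence $W_r\ge c\lambda^r$.

Let $W'_r$ be the total weight of the bounded holes. These holes are used up after finitely many steps. Applying Lemma~\ref{L:weight} repeatedly to them and to the holes they produce, we obtain
\[
W'_r\lambda^{-r}\le\sum_{t>r}\Phi_t\lambda^{-t}\longrightarrow0 .
\]
The size $k_r$ of the outer hole therefore satisfies $k_r\ge c\lambda^r$ for large $r$. Now \eqref{E:step}, applied to the outer hole, gives
\[
k_{r+1}\ge bk_r-2W'_{r+1}-\Phi_{r+1}=bk_r-o(\lambda^r).
\]
Because $\lambda<b$, iteration yields $b^{r-t}k_t\ge k_r-o(\lambda^r)$ uniformly in $t\ge r$. Fix $r$ so large that the right side is positive, and apply Lemma~\ref{L:flow}.
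\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:entire}(a)]
Every vertex lies on an unbounded face. This is clear if $\psi$ omits a value. If $\psi$ has no critical points, then every bounded face is a digon, and a vertex surrounded by digons would force $\Gamma$ to have only two vertices.

Consequently there are no bounded holes. By \eqref{E:step} and \eqref{E:faces}, $bK_r\le K_{r+1}+\Phi_{r+1}\le(1+Cd_{r+1})K_{r+1}$ for large $r$, and Lemma~\ref{L:flow} applies.
\end{proof}

\section{Counterexample}\label{S:counter}

We now prove Theorem~\ref{T:main}(b). The last section suggests how to proceed. The outer hole should grow at the full rate $b$, so that the balls are large. From time to time almost all of it should be shut off by a short cycle, so that the surface is parabolic. The part shut off must eventually be filled, which produces positive excess. We let that part grow at the slowest rate $\lambda$ and fill it a little at a time.

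Put $\mu=\sqrt\lambda$. Regularity of $(\omega_r)$ gives $\sum_s\omega_{2s}=\infty$ and
\begin{equation}\label{E:reg}
\omega_t\le C\mu^{|r-t|/2}\omega_r\qquad(r,t\ge0).
\end{equation}

We build $\Gamma$ level by level, starting from $v_0$ with $q$ stubs, and we treat the stubs as half-edges that are still to be completed. A \emph{fan} of odd width $2h-1\le q$ is placed on $2h-1$ consecutive stubs of a hole as follows. The first, third, fifth, \dots\ of these stubs are joined at one new vertex, the \emph{hub}. This cuts off $h-1$ regions. Each of the other stubs ends at a new vertex of its own, which receives $b$ new stubs. The hub receives one stub in each region cut off, and its remaining $q-2h+1$ stubs lie in the rest of the hole. Each region cut off is then a hole of size $1$.

Suppose that the stubs of a hole of size $k$ are divided into $p>k$ runs of odd length at most $q$, and that a fan is placed on each run. No face closes. We obtain $(qk-p)/2$ holes of size $1$ and one \emph{residual} hole of size $p-k$. Such a division exists whenever $p\equiv qk\pmod2$ and $p\le qk\le pq'$, where $q'$ is the largest odd number not exceeding $q$.

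A \emph{fast step} uses $p=qk$ and multiplies the size by $b$. A \emph{slow step} uses $p=k+2$ if $q$ is odd, and the least even $p\ge qk/b$ if $q$ is even. Call a hole \emph{small} if its size is at most $2$. Define the \emph{mass} of a small hole of size $k$ to be $k+1/\lambda$ for odd $q$, and $k$ for even $q$.

\begin{lemma}\label{L:slow}
Finitely many slow steps turn any hole into small holes. A slow step turns a small hole into small holes and multiplies the total mass by $\lambda$.
\end{lemma}

\begin{proof}
For odd $q$ we get one hole of size $2$ and $bk/2-1$ holes of size $1$. Their total mass is $1+(1+1/\lambda)bk/2=\lambda k+1$.

For even $q$ and $k=1,2$ we have $p=2k$. The residual hole has size $k$, and the total size is $qk/2$. For $k\ge3$ the residual hole has size less than $k/b+2\le k$.
\end{proof}

To insert a \emph{link} in an edge means to replace it by a path of length three whose middle edge is a bundle of $b$ parallel edges. This keeps the graph bipartite and $q$-regular, and it raises $k_f$ by one for both adjacent faces.

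\begin{lemma}\label{L:plug}
A small hole at time $s\ge1$ can be filled by a finite graph $P$, called a \emph{plug}, with the following properties. Every face in the hole that has a vertex of level at most $s$ satisfies $k_f\ge\mu^s$, and
\[
D(P\cap B_r)\le C\lambda^{r-s}\mu^{-|r-2s|}\qquad\text{for all }r,
\]
where $C$ depends only on $q$.
\end{lemma}

\begin{proof}
Make $s$ slow steps. By Lemma~\ref{L:slow} this creates $O(\lambda^{i-s})$ vertices on each level $i\in(s,2s]$. Then divide the stubs of each resulting hole into runs of $q$, and join each run at a new vertex. The original hole is now filled. No face in it was closed at time $2s$, so each such face has one of these last edges on its boundary.

For each face $f$ in the hole, let $i(f)$ be the larger of $s$ and the lowest level on $\partial f$. There are $O(\lambda^{i-s})$ faces with $i(f)=i$. For $i=s$ this holds because each such face borders one of the at most $2q$ original stubs. For each $f$, insert $\lceil\mu^{2s-i(f)}\rceil$ links in one of its last edges. The levels up to $2s$ are unchanged, and the first assertion holds.

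A vertex of level $i\in(s,2s]$ now has $D(v)\le q\mu^{i-2s}$. Summing over $i\le r$ gives the estimate for $r\le2s$. The number of vertices of $P$ is at most
\[
C\sum_{i=s}^{2s}\lambda^{i-s}\mu^{2s-i}\le C\lambda^s .
\]
Since $D\le q$ and $\mu<\lambda$, this gives the estimate for $r\ge2s$.
\end{proof}

The construction depends on times $0=t_0=s_0<t_1\le s_1<t_2\le s_2<\cdots$ with $t_n\ge s_{n-1}+3$, and on numbers $\kappa_n>0$. We choose them below. At time $t_{n-1}$ the outer hole has size $1$, and stage $n$ proceeds as follows.

First make fast steps in the outer hole until time $t_n-1$. Choose three consecutive stubs that descend from a common vertex of level $t_n-2$. Place a fan of width $3$ on them, and fans of width $1$ on all the other stubs of this hole. The hole of size $1$ that is cut off lies on one side of a cycle $\gamma_n$ of length $2$ or $4$, and the rest of the graph lies on the other side. Draw the hub so that this hole is the unbounded one. It is the outer hole at time $t_n$.

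The residual hole is then bounded and has size $b^{t_n-t_{n-1}}-2$. Make slow steps in it until time $s_n$, which we take so large that only small holes remain. At each time $s\ge s_n$, plug $\lfloor\kappa_n\omega_{2s}\lambda^s\rfloor$ of the remaining holes, or all of them if there are fewer, and make a slow step in the others. As long as holes remain, their total mass divided by $\lambda^s$ drops by at least $\kappa_n\omega_{2s}-\lambda^{-s}$ at time $s$. Since $\sum\omega_{2s}=\infty$, the residual hole is filled in finite time.

The cycles $\gamma_n$ are disjoint and nested, and each surrounds $v_0$ and only finitely many vertices. The union of their interiors is a topological plane in which the graph is properly embedded. Thus we obtain a Speiser graph $\Gamma$, all of whose faces are bounded.

The surface is parabolic, whatever the parameters. Indeed, let $u_n$ be the indicator function of the part of $\widehat\Gamma$ on or inside $\gamma_n$. It changes across at most $8q$ edges, all of which leave $\gamma_n$ outwards. These edge sets are disjoint for different $n$. So $(u_1+\dots+u_N)/N$ has energy at most $8q/N$, and $\widehat\Gamma$ is recurrent.

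It remains to choose the parameters and estimate the excess. Let $G_n$ be the finite set of vertices created in stage $n$, with $v_0\in G_1$, and put $Q_n=q|G_1\cup\dots\cup G_{n-1}|$. Since $\lambda^2>b$, we can choose $t_n$ so large that
\begin{equation}\label{E:tn}
Q_n\le\tfrac18b^{-t_{n-1}}\omega_r(\lambda^2/b)^r\qquad(r\ge t_n).
\end{equation}
We claim that $\kappa_n$ and then $s_n$ can be chosen so that
\begin{align}
Q_n&\le\tfrac12b^{-t_n}\omega_r\lambda^r&&(r\ge s_n),\label{E:sn}\\
D(G_n\cap B_r)&\le\tfrac14b^{-t_n}\omega_r\lambda^r&&(r\ge0).\label{E:block}
\end{align}
The first inequality holds for all large $s_n$. For the second, Lemma~\ref{L:plug} and \eqref{E:reg} show that the plugs of stage $n$ contribute at most
\[
C\kappa_n\lambda^r\sum_s\omega_{2s}\,\mu^{-|r-2s|}\le C\kappa_n\omega_r\lambda^r .
\]
Choose $\kappa_n$ so that this is at most half of the right side of \eqref{E:block}.

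By Lemma~\ref{L:slow}, the other vertices of $G_n$ number at most $A_n\lambda^i$ on level $i$, where $A_n$ does not depend on $s_n$. Let $v$ be such a vertex, of level $i$, and let $f$ be a face at $v$. Fans close no faces, so $f$ lies in a hole that is plugged at some time $s$. The vertex $v$ is on the boundary of this hole. Hence $s\ge i$, and the hole belongs to stage $n$ or a later stage, so that $s\ge s_n$. By Lemma~\ref{L:plug}, $D(v)\le q\mu^{-\max(i,s_n)}\le q\mu^{-(i+s_n)/2}$. These vertices therefore contribute at most
\[
CA_n\mu^{-s_n/2}\lambda^r\mu^{-r/2}\le CA_n\mu^{-s_n/2}\omega_r\lambda^r .
\]
Taking $s_n$ large proves \eqref{E:block}.

Now let $t_n\le r<t_{n+1}$. The ball $B_r$ meets only $G_1,\dots,G_{n+1}$. Its outer hole has size $b^{r-t_n}$, so
\begin{equation}\label{E:vol1}
\theta_q^{\,r}|B_r|\ge b^{-t_n}\lambda^r .
\end{equation}
By \eqref{E:block}, the sets $G_n$ and $G_{n+1}$ together contribute at most $\frac12\omega_r\theta_q^{\,r}|B_r|$ to $D(B_r)$. The earlier sets contribute at most $Q_n$, and we check that $Q_n$ obeys the same bound. There is nothing to check if $n=0$. If $r\ge s_n$, use \eqref{E:sn} and \eqref{E:vol1}. If $r\le s_n$, no face has yet closed in the residual hole of stage $n$, so Lemma~\ref{L:weight} gives
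\[
|B_r|\ge K_r\ge\tfrac12\lambda^{r-t_n}\bigl(b^{t_n-t_{n-1}}-2\bigr)\ge\tfrac14b^{-t_{n-1}}\lambda^r ,
\]
and we use \eqref{E:tn}. Thus $d_r\le\omega_r\theta_q^{\,r}$ for every $r$, which proves Theorem~\ref{T:main}(b).

\section{A non-positive excess example}\label{S:tree}

We now construct the entire functions of Theorems~\ref{T:range} and~\ref{T:entire}. Their graphs are obtained by pruning the $q$-regular tree, which is the Speiser graph of the universal covering, from two sides towards a single ray. Take $a_q=\infty$. Fix integers $1=n_0\le n_1\le\cdots$ such that
\begin{equation}\label{E:nr}
n_{r+1}\le bn_r,\qquad \frac{n_{r+1}}{n_r}\to\beta\in(1,b],\qquad\delta_r:=n_rb^{-r}\to0 .
\end{equation}

On the circle $\mathbb T=\R/q\Z$, call $[ib^{-r},(i+1)b^{-r}]$ an arc of \emph{generation} $r$. These arcs correspond, in cyclic order, to the edges from level $r$ to level $r+1$ in the $q$-regular tree. Their endpoints correspond to the faces, and an edge separates the faces at the two ends of its arc. The labels of the successive endpoints of one generation run through $a_1,\dots,a_q$ cyclically, because the edges of that generation all start at the same colour.

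Put $\xi=1/q$. As $b\equiv-1\pmod q$, the distance from $\xi$ to an endpoint of generation $r$ lies in $b^{-r}(\Z\pm1/q)$. An arc $J$ of generation $r$ is \emph{active} if $\dist(J,\xi)\le\delta_r$. There are $2n_r+1$ such arcs, they are consecutive, and the parent of an active arc is active. An inactive arc is \emph{terminal} if its parent is active or its generation is $0$. The terminal arcs tile $\mathbb T\setminus\{\xi\}$ and accumulate only at $\xi$.

Keep the active and the terminal edges. A \emph{logarithmic end} is a ray in which bundles of $m$ and of $q-m$ parallel edges alternate, for some $1\le m\le b$. If a terminal edge with arc $J$ borders a face labelled $\infty$, continue it by one logarithmic end, and assign $J$ to this end. Otherwise, at its far vertex, gather the other $b$ edges into two bundles, one on each side of the corner labelled $\infty$. Continue each bundle as a logarithmic end. Assign the two halves of $J$ to these ends, and its midpoint to the new face between them. The arcs assigned to logarithmic ends are the \emph{end arcs}. An end arc has the generation of the terminal arc that contains it.

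The resulting Speiser graph $\Gamma$ is a tree with multiple edges. Its bounded faces are digons, and none of them is labelled $\infty$. So $\psi$ has no critical points and no poles. If $\deg v$ is the number of distinct neighbours of $v$, then $E(v)=2-\deg v\le0$.

\begin{lemma}\label{L:mean}
The mean excess of $\Gamma$ is $1-\beta$ for every base vertex.
\end{lemma}

\begin{proof}
Let $S_r$ be the number of vertices of level $r$. Summing degrees in the tree gives $E(B_r)=2-S_{r+1}$. For $r\ge1$ the number of terminal arcs of generation $r$ is
\[
\tau_r=b(2n_{r-1}+1)-(2n_r+1).
\]
They form at most two runs, so $(1-2/q)\tau_r+O(1)$ of them are halved. Hence
\[
S_{r+2}-S_{r+1}=(q-2)(2n_r+1)+(1-2/q)\tau_r+O(1).
\]
By \eqref{E:nr}, $S_r/n_r$ has a positive limit. Therefore $S_{r+1}/|B_r|\to\beta-1$ and $e_r\to1-\beta$.

Given another vertex $v$, choose an edge whose arc contains $\xi$ and which does not separate $v$ from $v_0$. Beyond this edge, the distances to $v$ and to $v_0$ differ by a constant $j$. The rest of $\Gamma$ consists of a finite set and finitely many logarithmic ends. So the ball of radius $r$ about $v$ differs from $B_{r-j}$ in $O(r)$ vertices, which does not affect the limit.
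\end{proof}

\begin{lemma}\label{L:par}
The surface of $\Gamma$ is parabolic.
\end{lemma}

\begin{proof}
We combine an angular function $A$ on $\widehat\Gamma$ with a radial one. For an arc $J$, let $d(J)$ be the greatest distance from $\xi$ to a point of $J$, and put
\[
\sigma(J)=\log\frac q{d(J)},\qquad\eta(J)=\frac{|J|}{d(J)} .
\]
For a vertex $v\ne v_0$, let $J_v$ be the arc of the edge or logarithmic end that leads to $v$, and let $J_{v_0}=\mathbb T$. Each unbounded face $f$ corresponds to the common endpoint $x_f$ of two end arcs $J_f^-$ and $J_f^+$. Give its half-plane lattice coordinates $(x,y)$, with $y=0$ on $\partial f$ and the lowest vertex at the origin, so that the half $\pm x>0$ of $\partial f$ leads to the end of $J_f^\pm$.

Define $A(v)=\sigma(J_v)$ on $\Gamma$. On each row $y\ge1$ of the lattice of $f$, let $A=\sigma(J_f^\pm)$ for $\pm x\ge y$, and interpolate linearly in between. Put
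\[
\Delta_f=|\sigma(J_f^+)-\sigma(J_f^-)|,\qquad\sigma_f=\max\sigma(J_f^\pm),
\]
and let $N(t)$ be one plus the number of end arcs with $\sigma\le t$. Finally let $\rho=|v|+y$ at the lattice point of height $y$ above $v$. We need three estimates, for $T\ge1$.

\smallskip
(i) \emph{The edges that have an endpoint in $\Gamma$ and on which $\min A<T$ contribute $O(T)$ to the energy of $A$.}

Such an edge joins a vertex $v$ to a child or to a lattice point above $v$. The increment of $A$ is zero if $J_v$ is an end arc. In general, let $x$ be an endpoint of $J_v$ or of the arc of a child of $v$. The choice of $\xi$ gives $\dist(x,\xi)\ge c|J_v|$. Hence every arc $J'\subset J_v$ containing $x$ satisfies
\[
0\le\sigma(J')-\sigma(J_v)\le|J_v|/\dist(x,\xi)\le C\eta(J_v).
\]
This applies to the arcs of the children. It also applies to $J_f^\pm$ when $v$ is on the corresponding half of $\partial f$, the origin included. So the increment lies in $[0,C\eta(J_v)]$.

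The arcs $J_v$ that are not end arcs are distinct, and apart from $\mathbb T$ they are $b$-adic. The $b$-adic arcs with $\epsilon<d(J)\le2\epsilon$ have lengths $\ell\le4\epsilon$, and at most $4\epsilon/\ell$ of them have length $\ell$. So they contribute $O(1)$ to $\sum\eta(J)^2$. There are $O(T)$ relevant dyadic values of $\epsilon$, and (i) follows.

\smallskip
(ii) \emph{We have $\Delta_fN(\sigma_f)\le C$, and the sum of $\Delta_f$ over the faces with $\min\sigma(J_f^\pm)<T$ is $O(T)$.}

A point $x$ of a terminal arc of generation $s$ satisfies
\[
\delta_s+b^{-s}/q\le\dist(x,\xi)\le\delta_{s-1}+b^{1-s},
\]
where the upper bound is for $s\ge1$. Suppose that a terminal arc of generation $s'>s$ has a point at least as far from $\xi$ as $x$. Since $\delta_{s'-1}\le\delta_s$, we get $b^{1-s'}\ge b^{-s}/q$, and so $s'\le s+2$ because $q<b^2$.

Apply this to $x=x_f$, where $s$ is the generation of $J_f^+$. The generations of $J_f^+$ and $J_f^-$ differ by at most $2$, so $\Delta_f\le b^{2-s}/\delta_s=b^2/n_s$. All the arcs counted by $N(\sigma_f)$ have generation at most $s+2$, so $N(\sigma_f)\le C\sum_{i\le s+2}n_i\le Cn_s$. This proves the first assertion. The second follows by telescoping, since $\Delta_f\le C$ and $\sigma$ increases along the end arcs as they approach $\xi$ from either side.

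\smallskip
(iii) \emph{At most $C(i+1)N(t)$ vertices of $\widehat\Gamma$ have $\rho=i$ and $A\le t$.}

The vertices of $\Gamma$ on level $i$ have non-overlapping arcs, each of which contains an end arc with the same value of $\sigma$. The other vertices in question lie in at most $2N(t)$ half-planes, with at most $2i+1$ in each.

\smallskip
Now define an increasing unbounded sequence $g$ and a function $U$ by
\[
\int_0^{g(i)}N(t)\,dt=\sqrt T\,\log(1+i),\qquad U=\min\bigl\{T,\max\{A,g\circ\rho\}\bigr\}.
\]
Then $T-U$ has finite support, and $U(v_0)=\log2$. We show that $U$ has energy $O(T^{3/2})$. Consider an edge $zz'$ with $U(z)<U(z')$, and note that $A(z)<T$.

Suppose first that $A(z')<g(\rho(z'))$. Put $i=\rho(z)$. Then $\rho(z')=i+1$, and $U(z')-U(z)$ is the length of $[g(i),g(i+1)]\cap[A(z),T]$. By the Cauchy--Schwarz inequality,
\[
\bigl(U(z')-U(z)\bigr)^2\le\frac{\sqrt T}{i+1}\int_{g(i)}^{g(i+1)}\frac{\mathbf 1_{\{A(z)\le t\le T\}}}{N(t)}\,dt .
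\]
Summing over $z$ by (iii), and then over $i$, gives $O(T^{3/2})$.

Suppose next that $A(z')\ge g(\rho(z'))$. Then $U(z')-U(z)\le A(z')-A(z)$. The edges with an endpoint in $\Gamma$ are covered by (i). Any other such edge lies in the lattice of a face $f$ with $\min\sigma(J_f^\pm)<T$. If $z'=(x,y)$, the increment of $A$ is at most $C\Delta_f/(|x|+y)$. Moreover $g(\rho(z'))\le\sigma_f\le T+C$, so
\[
\log(1+|x|+y)\le\log(1+\rho(z'))\le C\sqrt T\,N(\sigma_f).
\]
The face $f$ therefore contributes at most $C\Delta_f^2\sqrt T\,N(\sigma_f)$. By (ii) the total is $O(T^{3/2})$.

Thus $(T-U)/(T-\log2)$ has energy $O(T^{-1/2})$ as $T\to\infty$, and $\widehat\Gamma$ is recurrent.
\end{proof}

Composing $\psi$ with the uniformizing map, we obtain an entire function without critical points.

\begin{proof}[Proof of Theorem~\ref{T:entire}(b)]
Take
\[
n_r=\Bigl\lceil\,\prod_{i=1}^rb\bigl(1-\min\{\omega_i,1/4\}\bigr)\Bigr\rceil .
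\]
Then \eqref{E:nr} holds with $\beta=b$, and $\tau_r\le C(\omega_rn_r+1)\le C\omega_rn_r$. The function $D(v)=q-\deg v$ vanishes at $v_0$ and at the far vertices of the active edges. The other vertices of $B_r$ number at most $C\sum_{s<r}(r-s)\omega_sn_s\le C\omega_rn_r$. Since $|B_r|\ge cn_r$, we get $d_r=O(\omega_r)$.
\end{proof}

\section{Mean excess zero}\label{S:zero}

We return to an arbitrary Speiser graph and put
\[
\Lambda_R=\sum_{r<R}\bigl(2-E(B_r)\bigr),\qquad P_R=\sum_{r\le R}\Lambda_r .
\]
As in the Gauss--Bonnet formula, $\Lambda_R$ plays the part of the perimeter of the ball and $P_R$ that of its area. We make this precise face by face.

Let $o_r(f)$ be the number of stubs of $B_r$ on $\partial f$, which is even. Let $2m_r(f)$ be the number of edges of $\partial f$ in $B_r$, so that $o_r(f)=2m_{r+1}(f)-2m_r(f)$. Write $|f\cap B_r|$ for the number of vertices of $\partial f$ in $B_r$. By \eqref{E:euler},
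\[
2-E(B_r)=2(H_r-1)+\sum_{f\text{ not closed}}\Bigl(\frac{o_r(f)}2-\frac{|f\cap B_r|}{k_f}\Bigr).
\]
Fix $R$ and $f$, and write $k=k_f$ and $m=m_R(f)$. Let $R'$ be the smaller of $R$ and the highest level on $\partial f$, and put $u(v)=\max\{R'-|v|,0\}$ on $\partial f$. Summing the last identity over $r<R$ gives
\begin{equation}\label{E:sumf}
\Lambda_R\ge\sum_f\Lambda_R(f),\qquad\text{where}\quad\Lambda_R(f)=m-\frac1k\sum_{v\in\partial f}u(v).
\end{equation}
The vertices with $u>0$ form paths, with $2m_i-1$ vertices say, where $\sum m_i=m$. The sum of $u$ on such a path is at most $m_i^2$. Hence $\sum u\le m^2$, and
\begin{equation}\label{E:perim}
\Lambda_R(f)\ge m(1-m/k)\ge\tfrac12\min\{m,k-m\}\ge0 .
\end{equation}
In particular $\sum_{r<R}E(B_r)\le2R$. Since $|B_r|\to\infty$, it follows that $\liminf e_r\le0$. So the mean excess is never positive, a fact also noted in \cite{M1}.

\begin{lemma}\label{L:area}
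There is an absolute constant $C$ such that $c_q|B_R|\le2P_R+C\Lambda_R+4$.
\end{lemma}

\begin{proof}
Put $P_R(f)=\sum_{r\le R}\Lambda_r(f)$. Call $f$ \emph{symmetric} if it is closed at time $R$ and $\sum u=k^2$, that is, if $\partial f$ consists of two monotone paths. In that case $m_r(f)$ takes each of the values $1,\dots,k-1$, and \eqref{E:perim} gives
\[
P_R(f)\ge\frac{k^2-1}6\ge\max\Bigl\{\frac{k-1}2,\ k-\frac53\Bigr\}.
\]

For every other face we claim that $m\le P_R(f)+C\Lambda_R(f)$. We may assume $m\ge1$. Then $\Lambda_R(f)\ge1/(2m)$: this follows from \eqref{E:perim} if $m<k$, and from $\sum u\le k^2-1$ if $m=k$. So only large $m$ need attention. Let $L=\max u$. If $L\le m/4$, then $\sum u\le2mL\le m^2/2$, and $\Lambda_R(f)\ge m/2$. If $L>m/4$, then $m_r(f)$ takes $L-1$ distinct integer values strictly between $0$ and $k$ for $r\le R$. By \eqref{E:perim}, $P_R(f)\ge c(L-1)^2$, which exceeds $m$ when $m$ is large. The claim follows.

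Let $M=\sum_fm_R(f)$ be the number of edges of $B_R$. Summing over all faces, we obtain
\[
P_R+C\Lambda_R\ge\max\Bigl\{\frac{M-\Phi_R}2,\ M-\frac53\Phi_R\Bigr\}.
\]
Euler's formula gives $\Phi_R\le M-|B_R|+1$. So the first term is at least $(|B_R|-1)/2$, which suffices for $q\ge4$. If $q=3$, then $M\le\frac32|B_R|$, and the second term is at least $\frac23|B_R|-\frac53$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:zero}(a)]
For large $R$, the hypothesis and Lemma~\ref{L:area} give
\[
\Lambda_{R+1}-\Lambda_R\le2+\frac{c_q|B_R|}{R^2}\le3+\frac{2P_R+C\Lambda_R}{R^2}.
\]
Put $Y_R=R\Lambda_R+P_R$. Then
\[
Y_{R+1}=(R+2)\Lambda_{R+1}+P_R\le\Bigl(1+\frac2R+\frac C{R^2}\Bigr)Y_R+CR .
\]
So $y_R=Y_R/R^2$ satisfies $y_{R+1}\le(1+C/R^2)y_R+C/R$, and $y_R=O(\log R)$. Hence $P_R$ and $|B_R|$ are both $O(R^2\log R)$.

We extend the level function to $\widehat\Gamma$. For a bounded face $f$, let $M_f$ be an integer median of the levels on $\partial f$. For an unbounded face put $M_f=\infty$. At height $y$ above $v\in\partial f$, let $h$ be the result of moving $|v|$ by $y$ units towards $M_f$, stopping on arrival. Then $h$ changes by at most $1$ along each edge. Let $\ell_r$ be the number of edges joining $\{h=r\}$ to $\{h=r+1\}$.

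If $r<M_f$, the lattice of $f$ has $|f\cap B_r|\le k_f$ points with $h=r$. If $r\ge M_f$, it has $2k_f-|f\cap B_r|\le k_f$ points with $h=r+1$. Also $|f\cap B_r|=2m_r(f)+o_r(f)/2$. By \eqref{E:perim}, this lattice therefore contributes at most
\[
4\min\{|f\cap B_r|,\ 2k_f-|f\cap B_r|\}\le16\Lambda_r(f)+2o_r(f)
\]
to $\ell_r$. Thus $\ell_r\le16\Lambda_r+5qK_r$, and
\[
\sum_{r\le R}\ell_r\le16P_R+5q|B_R|=O(R^2\log R).
\]
By the Cauchy--Schwarz inequality, $\sum_{R<r\le2R}1/\ell_r\ge c/\log R$. Taking $R=2,4,8,\dots$, we find that $\sum1/\ell_r=\infty$.

Let $\varphi(0)=1$ and $\varphi(r)=0$ for $r\ge R$, with $\varphi(r)-\varphi(r+1)$ proportional to $1/\ell_r$ for $r<R$. The function $\varphi\circ h$ is finitely supported apart from finitely many half-cylinders, on each of which it is eventually constant. Its energy is $(\sum_{r<R}1/\ell_r)^{-1}$, which tends to $0$. So $\widehat\Gamma$ is recurrent.
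\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:zero}(b)]
Let $\Gamma_0\subset\C$ be the hexagonal lattice if $q=3$ and the square lattice if $q=4$, placed so that every integer is the centre of a face. Its excess vanishes, and its ball of radius $r$ has $(2/c_q+o(1))r^2$ vertices.

Take copies $\C_1,\C_2,\dots$ of the plane. For $j\ge2$ put $z_j=j\lceil e^{\sqrt j}\rceil$, and glue $\C_j$ crosswise to $\C_{\lfloor j/2\rfloor}$ along the vertical ray going up from $z_j$. The sheets are joined in the pattern of a binary tree, so the result is simply connected. The lift $\Gamma$ of $\Gamma_0$ is a Speiser graph. Its faces are those of the lattice, except for one face $f_j$ of twice the usual length around each branch point. So $E\le0$, and each $f_j$ contributes $-2$ to the total excess.

Fix a vertex $o$ of $\Gamma_0$ in the lower half-plane, let $o_j$ be its copy in $\C_j$, and take $v_0=o_1$. The distances from $v_0$ to $o_j$ and to the vertices of $f_j$ lie between $cz_j$ and $Cjz_j$. Their logarithms are thus asymptotic to $\sqrt j$. Hence $E(B_r)\sim-2\log^2r$, and the number $n(r)$ of points $o_j$ in $B_r$ satisfies $n(r)\sim\log^2r$.

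Let $x\in\Gamma_0$ be at distance $d\le r$ from $o$. Lifting a geodesic from $o$ to $x$ shows that $B_r$ contains between $n(r-d)$ and $n(r+d)$ points above $x$. It contains none if $d>r$. Therefore $|B_r|\sim(2/c_q)r^2\log^2r$, and $r^2e_r\to-c_q$.

To see that $\Gamma$ is transient, pick a vertex $w_j$ on each $f_j$. The half-lattice in the lower half of $\C_j$ meets $\partial f_j$, $\partial f_{2j}$ and $\partial f_{2j+1}$. In it, the effective resistance between two vertices at distance $d$ is $O(\log(2+d))$. So for $j'\in\{2j,2j+1\}$ there is a unit flow from $w_j$ to $w_{j'}$ of energy $O(\sqrt j)$, supported on this half-lattice and on $\partial f_j\cup\partial f_{j'}$. Each edge is used by boundedly many of these flows. Start a unit flow at $w_2$ and divide it equally at each $w_j$. The amount passing from $w_j$ to $w_{j'}$ is $O(1/j)$, so the total energy is $O(\sum j^{-3/2})<\infty$.

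For $q>4$, take the example for $q=4$, lift a perfect matching of the square lattice, and replace each of its edges by $q-3$ parallel edges. This changes neither distances nor excess, and it preserves transience.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:range}]
We have seen that a mean excess always lies in $[2-q,0]$. For $2-q<e<0$, use Section~\ref{S:tree} with $n_r=\lceil(1-e)^r\rceil$. For $e=2-q$, use the example of Theorem~\ref{T:entire}(b) with $\omega_r=1/(r+1)$. In both cases Lemmas~\ref{L:mean} and~\ref{L:par} give the required entire function.

For $e=0$, make the same construction with every arc of generation $0$ treated as terminal. There are then finitely many logarithmic ends, so the mean excess is $0$ at every base vertex. The spheres of radius $r$ in $\widehat\Gamma$ have $O(r)$ vertices, so $\widehat\Gamma$ is recurrent.

It remains to give hyperbolic examples. For $e=0$, Theorem~\ref{T:zero}(b) supplies one. For $e<0$, take the parabolic example and discard everything beyond one terminal edge. In its place attach a branch of the $q$-regular tree, with $n$ links inserted in each edge of its $n$th generation. This branch is transient, since $\sum nb^{-n}<\infty$. It has only $e^{O(\sqrt r)}$ vertices in $B_r$, while $|B_r|$ grows exponentially. The mean excess is therefore still $e$.
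\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS} I.~Benjamini, S.~Merenkov and O.~Schramm, \emph{A negative answer to Nevanlinna's type question and a parabolic surface with a lot of negative curvature}, Proc. Amer. Math. Soc. \textbf{132} (2004), 641--647.

\bibitem{Do} P.~G.~Doyle, \emph{Random walk on the Speiser graph of a Riemann surface}, Bull. Amer. Math. Soc. (N.S.) \textbf{11} (1984), 371--377.

\bibitem{Er} A.~Eremenko, \emph{On a class of meromorphic functions with three singular values}, arXiv:2610.40202.

\bibitem{LP} R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{M1} S.~Merenkov, \emph{Determining biholomorphic type of a manifold using combinatorial and algebraic structures}, Ph.D. thesis, Purdue University, 2003; arXiv:1305.5230.

\bibitem{M2} S.~Merenkov, \emph{Rapidly growing entire functions with three singular values}, Illinois J. Math. \textbf{52} (2008); arXiv:1305.4214.

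\bibitem{Ne} R.~Nevanlinna, \emph{Analytic Functions}, Springer, 1970.

\bibitem{Oh1} B.-G.~Oh, \emph{Aleksandrov surfaces and hyperbolicity}, Trans. Amer. Math. Soc. \textbf{357} (2005); arXiv:math/0311054.

\bibitem{Oh2} B.-G.~Oh, \emph{Some criteria for circle packing types and combinatorial Gauss--Bonnet theorem}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:2003.07059.

\bibitem{Re} A.~Repp, \emph{Bounded valence excess and the parabolicity of tilings}, Discrete Comput. Geom. \textbf{26} (2001), 321--351.

\bibitem{Te} O.~Teichm\"uller, \emph{Untersuchungen \"uber konforme und quasikonforme Abbildung}, Deutsche Math. \textbf{3} (1938), 621--678.

\end{thebibliography}

\end{document}
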